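\documentclass{amsart}
\usepackage{amssymb}
\usepackage[bottom=3cm, top=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\de}{\,{\rm d}}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Weyl's invariance for curves in the Heisenberg groups]{A short proof of Weyl's invariance for curves in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bossio, Rizzi and Rossi proved that the volume of a small sub-Riemannian tube around a non-characteristic $C^2$ curve in a Heisenberg group is determined by the Reeb angle of the curve, as a function of Riemannian arclength. We give a short, self-contained proof. In the Jacobian of the normal exponential map, the term containing the acceleration of the curve is an exact derivative. After integration only velocities are left, and the invariance follows by rotating them. The proof needs no formula for geodesics and no parity property of the exponential map.
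\end{abstract}

\maketitle

\section{Introduction}

Consider an embedded curve of length $L$ in $\R^n$. In \cite{Hotelling}, Hotelling found that the tube of small radius $r$ around it has volume
\[
V(r)=L\cdot\mathrm{vol}(B^{n-1}_r),
\]
where $B^{n-1}_r$ is the ball of radius $r$ in $\R^{n-1}$. Curvature is absent from this formula. It does enter the Jacobian of the normal exponential map, but through a term that is odd on each normal disc. Weyl \cite{Weyl} extended this invariance to submanifolds of any dimension.

In sub-Riemannian geometry, volumes of tubes were first studied for hypersurfaces, see \cite{BFFVW,Ritore,BB}. Bossio, Rizzi and Rossi \cite{BRR} treated arbitrary codimension, and proved an analogue of Hotelling's theorem in the Heisenberg groups $\HH=\HH_{2d+1}$. The purpose of this note is to give a simpler proof of that theorem. The other results of \cite{BRR}, on the regularity of the distance and on volume expansions, are neither used nor reproved.

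\subsection{Weyl's invariance for tubes around curves}

A \emph{curve} is a $C^2$ map $\gamma:[0,L]\to\HH$ that is an embedding either of $[0,L]$ or of the circle $\R/L\mathbb{Z}$. It is \emph{non-characteristic} if its velocity is never horizontal. We write $\Gamma$ for its image, $A\Gamma\subset T^*\HH$ for the bundle of covectors vanishing on $T\Gamma$, $H$ for the sub-Riemannian Hamiltonian and $E$ for the exponential map. Moreover, $X_0$ is the Reeb field, $g_R$ is the canonical Riemannian extension of the metric, and $\mu$ is the Lebesgue measure. These objects are described in Section~\ref{sec:prel}.

\begin{defn}[Tubes and Reeb angle, \cite{BRR}]
The \emph{tube of radius $r$} around a non-characteristic curve, and the \emph{Reeb angle} of the curve, are
\[
T_\Gamma(r):=E\big(\{\lambda\in A\Gamma\mid \sqrt{2H(\lambda)}<r\}\big),\qquad
\theta_\Gamma(\gamma_t):=\frac{|g_R(\dot\gamma_t,X_0)|}{\|\dot\gamma_t\|_{g_R}}.
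\]
\end{defn}

The following statement is \cite[Thm.~1.18]{BRR}.

\begin{thm}[Sub-Riemannian Hotelling's theorem]\label{thm:main}
Let $\gamma,\gamma':[0,L]\to\HH_{2d+1}$ be non-characteristic $C^2$ curves of unit Riemannian speed, with images $\Gamma,\Gamma'$. If $\theta_\Gamma(\gamma_t)=\theta_{\Gamma'}(\gamma'_t)$ for every $t\in[0,L]$, then for some $\epsilon>0$
\[
\mu(T_\Gamma(r))=\mu(T_{\Gamma'}(r)),\qquad\forall\,r\in[0,\epsilon).
\]
\end{thm}

\begin{rmk}[Range of radii]
The proof gives the equality whenever $E$ is a diffeomorphism on both disc bundles of radius $r$. In particular it covers all $r$ below the two injectivity radii, which is the range obtained in \cite{BRR}.
\end{rmk}

\subsection{The volume of tubes}

In a left-invariant frame, write $\dot\gamma_t=a_t(u_t+X_0)$ with $u_t$ horizontal. Up to a reflection, $a_t>0$. We show in Proposition~\ref{prop:volume} that
\begin{equation}\label{eq:intro}
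\mu(T_\Gamma(r))=\int_0^L a_t\,\Phi_r(u_t)\de t+\Psi_r(u_L)-\Psi_r(u_0),
\end{equation}
where the functions $\Phi_r,\Psi_r$ do not depend on the curve. They are radial by unitary symmetry, and the Reeb angle determines $a_t$ and $|u_t|$. This proves Theorem~\ref{thm:main}.

The reason for \eqref{eq:intro} is the following. The tube is swept by a disc that is translated along the curve, and that tilts when the velocity changes. Translated back to the origin, all these discs are images of linear graphs under one fixed map. Hence the signed volume due to tilting is the one enclosed between the first graph and the last, whatever happens in between.

The proof in \cite{BRR} pushes the volume of each tube down to a one-form on the curve, and compares the two forms through an isometry chosen at each point. These isometries do not match the annihilator bundles, which produces an error term. That term is shown to be odd on each fibre by means of the explicit Jacobian of the exponential map, taken from \cite{Rizzi}. Here the fundamental theorem of calculus replaces the comparison, the error term and the explicit Jacobian. From \cite{BRR} we keep the use of the unitary symmetries.

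Splitting the Jacobian into a velocity term and an acceleration term is classical in Riemannian geometry, see Vanhecke and Willmore \cite{VW} and Csik\'os and Horv\'ath \cite[Sec.~2]{CH1}. There too the second term is removed by parity, under the assumption that geodesic symmetries preserve volume. The end terms in \eqref{eq:intro} are related to the half-balls that Csik\'os and Horv\'ath attach to the ends of a tube, or move along it, in \cite[Sec.~3]{CH1} and \cite[Sec.~3]{CH2}.

\subsection{Structure of the paper}

Section~\ref{sec:prel} fixes the notation and parametrizes the tube. Formula \eqref{eq:intro} is proved in Section~\ref{sec:volume}, and Theorem~\ref{thm:main} in Section~\ref{sec:invariance}.

\section{Preliminaries}\label{sec:prel}

We use only the definitions and the first properties of the sub-Riemannian Hamiltonian flow, for which we refer to \cite{ABB}.

\subsection{The Heisenberg groups}

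For $x,x'\in\C^d\cong\R^{2d}$, let $\langle x,x'\rangle$ and $\omega(x,x')$ be the real and imaginary parts of $\sum_k\bar x_kx'_k$. All determinants below are real ones. The Heisenberg group is $\HH=\C^d\times\R$, with product
\[
(x,z)\star(x',z')=\big(x+x',\,z+z'+\tfrac12\omega(x,x')\big).
\]
The left translation by $q=(c,\zeta)$ is an affine map:
\begin{equation}\label{eq:left}
q\star y=q+\ell_q\,y,\qquad \ell_q(x,z):=\big(x,\,z+\tfrac12\omega(c,x)\big),\qquad\det\ell_q=1.
\end{equation}
A tangent vector at $q$ can be written uniquely as $\ell_q(w,a)$, with $(w,a)\in\C^d\times\R$. Its squared $g_R$-norm is $|w|^2+a^2$, and it is horizontal if $a=0$. The Reeb field is $X_0=\ell_q(0,1)$. Dually, a covector $\lambda$ at $q$ has \emph{components} $(p,h)\in\C^d\times\R$, defined by
\[
\lambda\big(\ell_q(w,a)\big)=\langle p,w\rangle+ha,
\]
and the Hamiltonian is $H(\lambda)=\frac12|p|^2$.

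\subsection{Exponential map and isometries}

The exponential map $E:T^*\HH\to\HH$ is the time-one flow of $H$, followed by the projection to $\HH$. Its restriction to the covectors at the origin is a smooth map $\Exp:\C^d\times\R\to\HH$. The geodesic $s\mapsto\Exp(sp,sh)$ leaves the origin with velocity $(p,0)$, so that
\begin{equation}\label{eq:dexp}
\Exp(0)=0,\qquad D\Exp(0)(p,h)=(p,0).
\end{equation}

An \emph{isometry} is a diffeomorphism whose cotangent lift preserves $H$. Since the lift is symplectic, it commutes with the flow of $H$. Thus isometries commute with $E$, and send tubes to tubes. Left translations are isometries, and so are the group automorphisms
\[
\hat U(x,z):=(Ux,z),\quad U\in\mathrm{U}(d),\qquad\text{and}\qquad C(x,z):=(\bar x,-z).
\]
All of them preserve $\mu$. For a covector $\lambda$ at $q$ with components $(p,h)$, we obtain
\begin{equation}\label{eq:equiv}
E(\lambda)=q\star\Exp(p,h),\qquad \Exp(Up,h)=\hat U\Exp(p,h).
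\end{equation}

\subsection{Geodesics from a curve}\label{sec:curve}

Let $\gamma$ be a non-characteristic curve, and write $\dot\gamma_t=\ell_{\gamma_t}(w_t,a_t)$. The function $a_t$ never vanishes, so
\[
u_t:=w_t/a_t\in\C^d
\]
is of class $C^1$. A covector at $\gamma_t$ belongs to $A\Gamma$ if and only if $h=-\langle p,u_t\rangle$. Hence $(p,t)$ are coordinates on $A\Gamma$. By \eqref{eq:equiv}, in these coordinates $E$ is the $C^1$ map
\begin{equation}\label{eq:F}
F(p,t):=\gamma_t\star y_{u_t}(p),\qquad\text{where}\quad y_u(p):=\Exp\big(p,-\langle p,u\rangle\big).
\end{equation}
Let $B_r:=\{p\in\C^d\mid|p|<r\}$. The tube $T_\Gamma(r)$ coincides with $F(B_r\times(0,L))$ up to the sections $t=0$ and $t=L$, which have measure zero. In particular, it is irrelevant whether the endpoints of an arc are included in $\Gamma$.

We call $r>0$ \emph{admissible} for $\gamma$ if, on $B_r\times(0,L)$, the map $F$ is injective and $\det DF\neq0$.

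\section{The volume of tubes}\label{sec:volume}

For $u\in\C^d$, let
\[
R_u(x,z):=\big(u,\,1+\tfrac12\omega(u,x)\big)
\]
be the right-invariant vector field equal to $(u,1)$ at the origin. Let $M(u,p)$ be the square matrix formed by the $2d$ columns of $Dy_u(p)$, followed by the column $R_u(y_u(p))$. Set $j:=\det D\Exp$, and
\[
\phi(u,p):=\det M(u,p),\qquad \psi(u,p):=\int_0^{-\langle p,u\rangle}j(p,h)\de h.
\]
These functions are smooth, and their definition involves no curve. The next lemma is the main point of the proof.

\begin{lem}\label{lem:jac}
For every non-characteristic curve,
\begin{equation}\label{eq:jac}
\det DF(p,t)=a_t\,\phi(u_t,p)+\frac{\partial}{\partial t}\big[\psi(u_t,p)\big].
\end{equation}
In particular, $\det DF(0,t)=a_t$.
\end{lem}

\begin{proof}
Put $y=y(p,t):=y_{u_t}(p)$. By \eqref{eq:left} we have $F=\gamma_t+\ell_{\gamma_t}y$, and differentiation gives
\begin{equation}\label{eq:product}
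\partial_pF=\ell_{\gamma_t}\,\partial_py,\qquad
\partial_tF=\ell_{\gamma_t}\big(a_tR_{u_t}(y)+\partial_ty\big).
\end{equation}
Indeed, if $x$ is the $\C^d$-component of $y$, the derivative of $\gamma_t$ contributes $\ell_{\gamma_t}(w_t,a_t)$ and that of $\ell_{\gamma_t}$ contributes $(0,\frac12\omega(w_t,x))$, a vector fixed by $\ell_{\gamma_t}$. Since $\det\ell_{\gamma_t}=1$, linearity in the last column yields
\[
\det DF=a_t\,\phi(u_t,p)+\det(\partial_py,\partial_ty).
\]
The last term is the Jacobian of $y$. Now $y$ is the composition of $\Exp$ with the map $(p,t)\mapsto(p,h(p,t))$, where $h(p,t):=-\langle p,u_t\rangle$, and this map has Jacobian $\partial_th$. By the chain rule,
\[
\det(\partial_py,\partial_ty)=j\big(p,h(p,t)\big)\,\partial_th(p,t)=\frac{\partial}{\partial t}\big[\psi(u_t,p)\big].
\]
This proves \eqref{eq:jac}. Finally $\psi(u,0)=0$, and \eqref{eq:dexp} gives $M(u,0)=\left(\begin{smallmatrix}\mathrm{Id}&u\\0&1\end{smallmatrix}\right)$, so $\phi(u,0)=1$.
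\end{proof}

The usual tubular neighbourhood argument now applies.

\begin{lem}\label{lem:adm}
For every non-characteristic curve, all sufficiently small $r>0$ are admissible.
\end{lem}

\begin{proof}
Let $I=\R/L\mathbb{Z}$ if the curve is closed. Otherwise let $I=[0,L]$, and prolong $\gamma$ slightly beyond its endpoints. Since $\det DF(0,t)\ne0$ and $I$ is compact, $\det DF\neq0$ on $B_r\times I$ for small $r$. By the inverse function theorem, $F$ is injective near each point $(0,t)$.

If $F$ were injective on no set $B_r\times I$, there would be points $(p_k,t_k)\neq(p'_k,t'_k)$ with the same image and with $p_k,p'_k\to0$. Along a subsequence, $t_k\to t$ and $t'_k\to t'$ in $I$. Then $\gamma_t=\gamma_{t'}$, so $t=t'$. This contradicts injectivity near $(0,t)$.
\end{proof}

\begin{prop}[Tube formula]\label{prop:volume}
For $r>0$ and $u\in\C^d$, set
\[
\Phi_r(u):=\int_{B_r}\phi(u,p)\de p,\qquad\Psi_r(u):=\int_{B_r}\psi(u,p)\de p.
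\]
If $\gamma$ is a curve with $a_t>0$, and $r$ is admissible for $\gamma$, then
\begin{equation}\label{eq:volume}
\mu(T_\Gamma(r))=\int_0^L a_t\,\Phi_r(u_t)\de t+\Psi_r(u_L)-\Psi_r(u_0).
\end{equation}
\end{prop}

\begin{proof}
On the connected set $B_r\times(0,L)$ the Jacobian of $F$ does not vanish. It is positive at $p=0$, hence everywhere. By the change of variables formula, $\mu(T_\Gamma(r))$ is the integral of \eqref{eq:jac} over this set. Integrating the second term first in $t$ gives \eqref{eq:volume}.
\end{proof}

\section{Weyl's invariance for curves in the Heisenberg groups}\label{sec:invariance}

\begin{lem}\label{lem:radial}
For each $r>0$, the values $\Phi_r(u)$ and $\Psi_r(u)$ depend only on $|u|$.
\end{lem}

\begin{proof}
Let $U\in\mathrm{U}(d)$. It preserves $\langle\cdot,\cdot\rangle$ and $\omega$, so \eqref{eq:equiv} and the definition of $R_u$ give
\[
y_{Uu}(Up)=\hat U y_u(p),\qquad R_{Uu}(\hat Uy)=\hat UR_u(y).
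\]
Differentiating the first identity in $p$, and the identity $\Exp\circ\,\hat U=\hat U\circ\Exp$, we get
\[
M(Uu,Up)\,\hat U=\hat U\,M(u,p),\qquad D\Exp(Up,h)\,\hat U=\hat U\,D\Exp(p,h).
\]
Taking determinants, $\phi(Uu,Up)=\phi(u,p)$ and $j(Up,h)=j(p,h)$. The latter implies $\psi(Uu,Up)=\psi(u,p)$. Integrating over $B_r$, we see that $\Phi_r$ and $\Psi_r$ are invariant under $\mathrm{U}(d)$, which acts transitively on the spheres of $\C^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be admissible for both curves. By Lemma~\ref{lem:adm}, this is the case for all small $r>0$, while for $r=0$ the tubes are empty.

The isometry $C$ changes the sign of $a_t$, and preserves Reeb angles, admissible radii and volumes of tubes. Applying it to one or both curves, we may assume that $a_t>0$ and $a'_t>0$. As the speed is one, we then have
\[
a_t=\theta_\Gamma(\gamma_t),\qquad |u_t|^2=a_t^{-2}-1,
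\]
and likewise for $\gamma'$. The hypothesis thus gives $a_t=a'_t$ and $|u_t|=|u'_t|$ for all $t\in[0,L]$. By Lemma~\ref{lem:radial}, the right-hand side of \eqref{eq:volume} is the same for the two curves.
\end{proof}

We end with two observations that are not needed for the theorem.

\begin{rmk}[The end terms]
Since $\Exp$ also commutes with $C$, we have $j(\bar p,-h)=j(p,h)$. Together with unitary invariance, this gives $j(-p,-h)=j(p,h)$, which is the parity used in \cite{BRR}. It follows that $\psi(u,-p)=-\psi(u,p)$, and so $\Psi_r=0$. The volume of the tube is therefore the integral, along the curve, of a function of $r$ and of the Reeb angle alone.
\end{rmk}

\begin{rmk}[Other groups]
Formula \eqref{eq:product} is just the product rule in a Lie group. Hence Section~\ref{sec:volume} applies to any left-invariant sub-Riemannian structure of corank one, with a left-invariant transverse field $X_0$, once $\det$ is replaced by a left-invariant volume form. Section~\ref{sec:invariance} requires two facts: the isometric automorphisms fixing $X_0$ act transitively on the horizontal unit sphere, and some isometric automorphism reverses $X_0$.

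Both hold on $\mathrm{SU}(2)$ and $\mathrm{SL}(2,\R)$, for an orthonormal frame $X_1,X_2$ such that
\[
[X_1,X_2]=X_0,\qquad[X_0,X_1]=\pm X_2,\qquad[X_0,X_2]=\mp X_1.
\]
One uses the rotations of the frame and the automorphism $(X_1,X_2,X_0)\mapsto(X_1,-X_2,-X_0)$. Thus Theorem~\ref{thm:main} holds on these groups as well, with $\mu$ a Haar measure.
\end{rmk}

\end{document}
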